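\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}

\newcommand{\lbox}{\mathrm{lbox}}
\newcommand{\boxi}{\mathrm{box}}
\newcommand{\eps}{\varepsilon}

\title{Local boxicity, entropy and excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{local boxicity} of a graph is the least $d$ for which it is the intersection graph of axis-parallel boxes, in a space of any dimension, each bounded in at most $d$ directions. We show that the largest local boxicity of a graph with $m$ edges is $(\gamma+o(1))\sqrt m/\log_2 m$, and that of a graph of Euler genus $g$ is $(\gamma+o(1))\sqrt{3g}/\log_2 g$, where $\gamma\approx2.295$ is explicit. This solves the two problems left open by Esperet and Lichev. Both results come from a general bound in terms of entropy, which is attained by random graphs. We then prove that graphs with no $K_t$ minor have local boxicity $O(t)$, although their degeneracy and their boxicity can be superlinear in $t$. Finally, we show that the optimal $\chi$-bounding function for graphs of local boxicity at most 2 is quadratic.
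\end{abstract}

\maketitle

\section{Introduction}

A \emph{box} is a product $I_1\times\dots\times I_D$ in which each factor is a bounded interval or the whole real line. It is \emph{local} in dimension $i$ when $I_i$ is bounded. A family of boxes indexed by $V(G)$ \emph{represents} the graph $G$ if distinct vertices are adjacent exactly when their boxes meet. The \emph{boxicity} $\boxi(G)$, due to Roberts~\cite{Rob}, is the smallest $D$ for which a representation exists. The \emph{local boxicity} $\lbox(G)$, due to Bl\"asius, Stumpf and Ueckerdt~\cite{BSU}, leaves $D$ unrestricted. It is the smallest $d$ for which $G$ has a representation with every box local in at most $d$ dimensions. Throughout, $\log$ is the logarithm in base 2.

The largest boxicity is $\Theta(\Delta\log\Delta)$ for graphs of maximum degree $\Delta$~\cite{ABC,EKT,GMNS}, $\Theta(\sqrt{m\log m})$ for graphs with $m$ edges~\cite{Esp16}, and $\Theta(\sqrt{g\log g})$ for graphs of Euler genus $g$~\cite{Esp16,SW}. The largest local boxicity is $\Theta(n/\log n)$ for graphs on $n$ vertices~\cite{Kim,MM} and $\Theta(\Delta)$ for graphs of maximum degree $\Delta$~\cite{EL,MM}. For graphs with $m$ edges, Esperet and Lichev~\cite{EL} placed it between $\Omega(\sqrt m/\log m)$ and $O(\sqrt m)$, and asked for the gap to be closed. We determine the answer asymptotically. Let $h(p)=-p\log p-(1-p)\log(1-p)$ be the binary entropy function, and let
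\[
\gamma=\max_{0<p<1}h(p)\sqrt{2/p}\approx 2.295 .
\]
The maximum is attained at $p\approx0.24$.

\begin{theorem}\label{thm:edges}
The maximum local boxicity of a graph with at most $m$ edges is
\[(\gamma+o(1))\,\frac{\sqrt m}{\log m}.\]
\end{theorem}

The second problem in~\cite{EL} concerns graphs of Euler genus $g$, for which the bounds proved there are $\Omega(\sqrt g/\log g)$ and $(70+o(1))\sqrt g$.

\begin{theorem}\label{thm:genus}
The maximum local boxicity of a graph of Euler genus at most $g$ is
\[(\gamma+o(1))\,\frac{\sqrt{3g}}{\log g}.\]
\end{theorem}

We prove these two theorems in Section~\ref{sec:sparse}.

\medskip

The constant $\gamma$ comes from a bound that applies to all graphs. Write $e(S)$ for the number of edges inside a vertex set $S$, and define
\[
\eta(G)=\max_{\varnothing\ne S\subseteq V(G)}\ \frac{|S|}{2}\,h\!\left(\frac{2e(S)}{|S|^2}\right).
\]
The quantity being maximized is roughly the number of bits per vertex needed to describe a graph with the same order and density as $G[S]$. As usual, $\mathcal G(n,p)$ is the binomial random graph, and \emph{a.a.s.}\ means with probability tending to 1 as $n\to\infty$.

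\begin{theorem}\label{thm:entropy}
For every $\eps>0$ and all large enough $n$, every $n$-vertex graph $G$ satisfies
\[\lbox(G)\le \frac{\eta(G)+\eps n}{\log n}.\]
For fixed $p\in(0,1)$, the graph $G\in\mathcal G(n,p)$ a.a.s.\ has $\eta(G)=(1+o(1))h(p)n/2$ and $\lbox(G)=(1+o(1))\,\eta(G)/\log n$.
\end{theorem}

The closest earlier work is on partitions of graphs into complete bipartite subgraphs. Building on a construction of Nechiporuk~\cite{Nec}, Krapivin, Przybocki, Sanhueza-Matamala and Subercaseaux~\cite{KPSS} found such partitions with every vertex in at most $(\frac12+o(1))n/\log n$ parts, and in at most $(\frac12+o(1))h(p)n/\log n$ parts if the graph is regular of density $p$. Applied to the complement, these give the same bounds on local boxicity. We use the same basic construction. What is new in Theorem~\ref{thm:entropy} is that the cost is balanced in graphs with arbitrary degrees, and that the lower bound holds for all box representations. The proof is in Section~\ref{sec:entropy}.

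\medskip

We next consider graphs with no $K_t$ minor. Esperet and Wiechert~\cite{EW} proved that their boxicity, and hence their local boxicity, is $O(t^2\log t)$. Their minimum degree can be of order $t\sqrt{\log t}$~\cite{Kos,Tho}, and their boxicity can be $\Omega(t\sqrt{\log t})$~\cite{Esp16}. Their local boxicity, however, is at most linear.

\begin{theorem}\label{thm:minor}
Every graph with no $K_t$ minor has local boxicity $O(t)$. Some of these graphs have local boxicity $\Omega(t/\sqrt{\log t})$.
\end{theorem}

The proof, in Section~\ref{sec:minor}, uses two density theorems developed for Hadwiger's conjecture, by Norin and Postle~\cite{NP} and by Delcourt and Postle~\cite{DP}.

\medskip

Our last result is about coloring. Chalermsook and Walczak~\cite{CW} showed that graphs of boxicity at most 2 and clique number $r$ have chromatic number $O(r\log r)$. For local boxicity at most 2, Esperet and Lichev~\cite{EL} obtained $O(r^3\log r)$, a bound they did not expect to be tight. We find the right order of growth. In particular, it is larger than for boxicity 2.

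\begin{theorem}\label{thm:col}
The maximum chromatic number of a graph with local boxicity at most 2 and clique number at most $r$ is $\Theta(r^2)$.
\end{theorem}

Section~\ref{sec:col} contains the proof.

\section{Preliminaries}

\subsection{Chains and local boxicity}

Our representations are built from a variant of the difference graphs used in~\cite{Kim}. A \emph{chain} in a graph $G$ is a triple $(A,B,f)$, where $A,B\subseteq V(G)$ may intersect and $f:A\cup B\to\mathbb R$. It \emph{separates} the pairs $\{a,b\}$ with $a\in A$, $b\in B$ and $f(a)<f(b)$, and it is \emph{valid} if it separates no edge. For example, two disjoint sets with no edge between them form a valid chain, with $f=0$ on one and $f=1$ on the other. The \emph{load} of a vertex $v$ in a family of chains is the number of chains with $v\in A\cup B$.

\begin{observation}\label{obs:chains}
Let $S_1,\dots,S_j\subseteq V(G)$, where $j\ge0$. Suppose that a family of valid chains with maximum load at most $d$ separates every non-edge that is contained in no $S_i$. Then $\lbox(G)\le d+\sum_i\lbox(G[S_i])$.
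\end{observation}

\begin{proof}
Create a dimension for each chain $(A,B,f)$, and take $M>\max|f|$. A vertex $v\in A\cup B$ receives a closed interval. Its right end is $f(v)$ if $v\in A$ and $M$ otherwise, and its left end is $f(v)$ if $v\in B$ and $-M$ otherwise. All other vertices receive $\mathbb R$. Two intervals are disjoint exactly when the chain separates the two vertices. Now take the product with optimal representations of the graphs $G[S_i]$, in which vertices outside $S_i$ receive the whole space.
\end{proof}

The next observation is the standard range tree construction.

\begin{observation}\label{obs:tree}
Let $b\ge2$, $\ell\ge1$ and $N\le b^\ell$ be integers. There is a family of subsets of $[N]$ such that each element lies in at most $\ell b^2$ members, and each interval of $[N]$ is a union of at most $2\ell$ members.
\end{observation}

\begin{proof}
Identify $[N]$ with the first $N$ leaves of the complete $b$-ary tree of depth $\ell$. For each run of consecutive siblings, take the elements below that run. An element lies below at most $b^2$ runs of each depth, and an interval needs at most two runs of each depth.
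\end{proof}

The following situation will occur repeatedly. We are given a linearly ordered set $A\subseteq V(G)$, a set $B\subseteq V(G)$, and for each $v\in B$ an initial segment $A_v$ of $A$ with $v\notin A_v$. We call this a \emph{task}. A family of valid chains \emph{solves} the task if it separates every non-edge $uv$ with $v\in B$ and $u\in A_v$.

\begin{corollary}\label{cor:sparse}
If $|A|\le2^\ell$ for an integer $\ell\ge1$, and each $v\in B$ has at most $k$ neighbors in $A_v$, then the task can be solved with maximum load at most $2\ell(k+3)$.
\end{corollary}

\begin{proof}
Apply Observation~\ref{obs:tree} to $A$ with $b=2$. The set $A_v\setminus N(v)$ consists of at most $k+1$ intervals, so we can write it as a union of at most $2\ell(k+1)$ members. Each member forms a valid chain with the set of vertices $v$ that use it, and each vertex lies in at most $4\ell$ members.
\end{proof}

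\subsection{Probabilistic preliminaries}

We will use the Lov\'asz Local Lemma.

\begin{lemma}[\cite{ErLo}]\label{lem:LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D\ge1$ of the others. If $4pD\le1$, then with positive probability none of them occurs.
\end{lemma}

Our lower bounds on local boxicity sharpen the counting argument of~\cite{EL,Kim}. The gain is that, for a random graph, each dimension needs only a few distinct endpoints.

\begin{lemma}\label{lem:lower}
For fixed $p\in(0,1)$, the graph $G\in\mathcal G(n,p)$ a.a.s.\ satisfies
\[\lbox(G)\ge(1-o(1))\frac{h(p)n}{2\log n}.\]
\end{lemma}

\begin{proof}
Let $b=\lceil 3\log n/\log\frac1{1-p}\rceil$. Call a graph on $[n]$ \emph{generic} if its number of edges is within $n^{3/2}$ of $p\binom n2$ and any two disjoint sets of $b$ vertices are joined by an edge. Since $n^{2b}(1-p)^{b^2}\le n^{-b}$, the random graph is a.a.s.\ generic. Each generic graph occurs with probability $2^{-(h(p)+o(1))n^2/2}$.

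Take a representation of a generic graph and fix a dimension. Let $Q_1,\dots,Q_\ell$ be the maximal cliques, from left to right, of the interval graph formed by the bounded intervals in this dimension. Each $Q_i$ is the last of these cliques for some vertex, and the first for some vertex. If $\ell\ge2b$, choose vertices ending at $Q_1,\dots,Q_b$ and vertices starting at $Q_{b+1},\dots,Q_{2b}$. This gives two disjoint $b$-sets with no edge between them, which is impossible. So $\ell<2b$. Replacing each bounded interval by the range of indices of the cliques that contain its vertex, we may assume that all endpoints lie in $[2b]$.

Suppose that every box is local in at most $d$ dimensions. List the bounded intervals dimension by dimension, recording the vertex, the two endpoints, and whether the entry is the last one of its dimension. The list has at most $dn$ entries and determines the graph. Hence at most $(8nb^2+1)^{dn}=2^{(1+o(1))dn\log n}$ generic graphs have local boxicity at most $d$. For fixed $\eps>0$ and $d\le(1-\eps)h(p)n/(2\log n)$, their total probability tends to 0.
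\end{proof}

\begin{corollary}\label{cor:lower}
The lower bounds in Theorems~\ref{thm:edges}, \ref{thm:genus} and~\ref{thm:minor} hold.
\end{corollary}

\begin{proof}
Let $p$ attain the maximum defining $\gamma$, fix $\eps\in(0,1)$, and let $n=\lfloor(1-\eps)\sqrt{2m/p}\rfloor$. Then $\mathcal G(n,p)$ a.a.s.\ has at most $m$ edges. As $2\log n=(1+o(1))\log m$, Lemma~\ref{lem:lower} shows that its local boxicity is a.a.s.\ at least $(1-\eps-o(1))\gamma\sqrt m/\log m$.

Archdeacon and Grable~\cite{AG} proved that for fixed $p$ the orientable genus of $\mathcal G(n,p)$ is a.a.s.\ $(1+o(1))pn^2/12$. The Euler genus is at most twice this. So for $m=3g$ the graph above a.a.s.\ has Euler genus at most $g$.

Finally, the largest complete minor of $\mathcal G(n,1/2)$ a.a.s.\ has order $(1+o(1))n/\sqrt{\log n}$~\cite{BCE}. Apply Lemma~\ref{lem:lower} with $n=\lfloor\frac12t\sqrt{\log t}\rfloor$.
\end{proof}

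\subsection{Other combinatorial preliminaries}

We need only a weak consequence of Szemer\'edi's regularity lemma.

\begin{lemma}[\cite{Sze}]\label{lem:reg}
For every $\delta>0$ there is $K$ such that every graph with $n\ge K$ vertices has a vertex partition $V_0,\dots,V_k$ with $1/\delta\le k\le K$, $|V_0|\le\delta n$ and $|V_1|=\dots=|V_k|=w$, and with the following property. For distinct $i,j\in[k]$, let $p_{ij}w^2$ be the number of edges between $V_i$ and $V_j$. Call $v\in V_i$ \emph{atypical for $j$} if its number of neighbors in $V_j$ differs from $p_{ij}w$ by more than $\delta w$. Then there are at most $\delta nk$ pairs $(v,j)$ with $v$ atypical for $j$.
\end{lemma}

To see this, take a $(\delta/4)$-regular partition. The irregular pairs of parts account for at most $\delta k^2w/2$ pairs $(v,j)$, and a regular pair has at most $\delta w/2$ atypical vertices on each side.

The next lemma is an instance of the rounding argument of Lenstra, Shmoys and Tardos~\cite{LST}.

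\begin{lemma}\label{lem:orient}
Let $F$ be a graph with edge weights in $[0,1]$ in which every vertex set $I$ spans total weight at most $\lambda|I|$. Then $F$ has an orientation in which the edges leaving any vertex have total weight at most $\lambda+1$.
\end{lemma}

\begin{proof}
By the max-flow min-cut theorem, the weight of each edge can be divided between its ends so that each vertex receives at most $\lambda$. Call an edge \emph{shared} if both ends receive a positive amount, and minimize the number of shared edges. They form a forest, since shifting weight around a cycle leaves all totals unchanged. Orient this forest with out-degree at most 1, and orient every other edge away from an end that receives its whole weight.
\end{proof}

\section{Local boxicity and entropy}\label{sec:entropy}

Let $0<p<1$. For a vertex $v$ and a set $S$ of other vertices, the \emph{cost} of $S$ for $v$ is
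\[
I_p(v,S)=|S\cap N(v)|\log\tfrac1p+|S\setminus N(v)|\log\tfrac1{1-p}.
\]
The following lemma is a version of Nechiporuk's construction~\cite{Nec}; see also~\cite{KPSS}.

\begin{lemma}\label{lem:parse}
Let $0<\rho\le\min(p,1-p)$ and $L>\log(1/\rho)$. Every task can be solved so that each vertex $v$ has load at most $(L/\rho)^22^L$, plus
\[1+\frac{I_p(v,A_v)}{L-\log(1/\rho)}\qquad\text{if }v\in B.\]
\end{lemma}

\begin{proof}
A single vertex costs at least $\log\frac1{1-\rho}\ge\rho$ and at most $\log(1/\rho)$. For each $v\in B$, cut $A_v$ from left to right into maximal intervals of cost at most $L$. Each interval has at most $L/\rho$ elements, and each but the last costs more than $L-\log(1/\rho)$. For each of these intervals $J$, say that $v$ \emph{uses} the pair $(J,J\setminus N(v))$.

For each pair $(J,Z)$ that is used, $Z$ forms a valid chain with the set of vertices using the pair. These chains solve the task, and the number of pairs used by $v$ is at most the displayed quantity. It remains to count the pairs $(J,Z)$ in which $Z$ contains a given vertex. There are at most $(L/\rho)^2$ choices for $J$. Consider the random subset of $J$ that contains each element independently with probability $1-p$. It equals each possible $Z$ with probability at least $2^{-L}$, so there are at most $2^L$ choices for $Z$.
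\end{proof}

The cost of a pair of vertices can be charged to either of them. The regularity lemma lets us make these choices in a balanced way with a bounded number of tasks.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Fix $\delta\in(0,1/4)$ and apply Lemma~\ref{lem:reg} with parameter $\delta^2$. Note that $w\le\delta n$. Let $X$ consist of $V_0$ and the vertices that are atypical for more than $\delta k$ indices. Then $|X|\le2\delta n$.

Give the edge $ij$ of the complete graph on $[k]$ the weight $h(p_{ij})$, and put $p_{ii}=2e(V_i)/w^2$. Let $I\subseteq[k]$ be nonempty and $S=\bigcup_{i\in I}V_i$. The average of $p_{ij}$ over $(i,j)\in I^2$ is $2e(S)/|S|^2$. As $h$ is concave and nonnegative, $I$ spans weight at most
\[
\frac{|I|^2}{2}\,h\!\left(\frac{2e(S)}{|S|^2}\right)\le\frac{\eta(G)}{w}\,|I|.
\]
By Lemma~\ref{lem:orient}, there is an orientation with $\sum_{j:\,i\to j}h(p_{ij})\le\eta(G)/w+1$ for all $i$.

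Order $V(G)$ so that $X$ comes first. We apply Lemma~\ref{lem:parse}, with $\rho=\delta$ and $L=(1-\delta)\log n$, to the following tasks.
\begin{enumerate}
\item $A=X$ and $B=V(G)$, where $A_v$ consists of the elements of $A$ before $v$. We take $p=1/2$, so the cost for each vertex is at most $2\delta n$.
\item For each $i\in[k]$: $A=B=V_i$, with $A_v$ defined in the same way and $p=1/2$. The cost for each vertex is at most $w\le\delta n$.
\item For each arc $i\to j$: $A=A_v=V_j$, and $B$ is the set of vertices of $V_i\setminus X$ that are atypical for $j$. We take $p=1/2$. The total cost of these tasks for any vertex is at most $\delta kw\le\delta n$.
\item For each arc $i\to j$: $A=A_v=V_j$, and $B$ is the rest of $V_i\setminus X$. We let $p$ be the point of $[\delta,1-\delta]$ nearest to $p_{ij}$.
\end{enumerate}
Every non-edge is separated in one of these tasks. In a task of type (4), a vertex $v\in B$ has $xw$ neighbors in $V_j$, where $|x-p|\le2\delta$. Since $h(p)\le h(p_{ij})+h(\delta)$ and $\delta\log(1/\delta)\le h(\delta)$,
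\[
I_p(v,V_j)=w\Big(h(p)+(x-p)\log\tfrac{1-p}{p}\Big)\le w\big(h(p_{ij})+3h(\delta)\big).
\]
So the tasks of type (4) cost each vertex at most $\eta(G)+w+3h(\delta)n$. As $\delta\le h(\delta)$, all tasks together cost it at most $\eta(G)+8h(\delta)n$. The number of tasks is bounded in terms of $\delta$, so Observation~\ref{obs:chains} gives
\[
\lbox(G)\le\frac{\eta(G)+8h(\delta)n}{(1-\delta)\log n-\log(1/\delta)}+O_\delta(n^{1-\delta}\log^2n).
\]
Since $\eta(G)\le n/2$, the first statement follows by taking $\delta$ small enough.

Now let $G\in\mathcal G(n,p)$. By Hoeffding's inequality and a union bound, a.a.s.\ every set $S$ satisfies $|e(S)-p\binom{|S|}2|\le n^{3/2}$. Then $2e(S)/|S|^2=p+o(1)$ whenever $|S|\ge n^{0.9}$, while smaller sets contribute at most $n^{0.9}$ to the maximum defining $\eta(G)$. Thus $\eta(G)=(1+o(1))h(p)n/2$, and Lemma~\ref{lem:lower} gives the matching lower bound on $\lbox(G)$.
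\end{proof}

\section{Proofs of Theorems \ref{thm:edges} and \ref{thm:genus}}\label{sec:sparse}

By Corollary~\ref{cor:lower}, only the upper bounds remain. Both reduce to the next lemma. Its proof applies Theorem~\ref{thm:entropy} to a set of $O(\sqrt m)$ vertices and shows that the other vertices are cheap.

\begin{lemma}\label{lem:main}
Let $m$ be a positive integer, and let $G$ be a graph with at most $m^2$ vertices such that $e(S)\le m+3|S|$ for all $S\subseteq V(G)$. Then $\lbox(G)\le(\gamma+o(1))\sqrt m/\log m$ as $m\to\infty$.
\end{lemma}

\begin{proof}
By adding isolated vertices, we may assume that there are exactly $m^2$ vertices. Order them as $v_1,v_2,\dots$ so that $v_i$ has minimum degree in $G[\{v_1,\dots,v_i\}]$. Then $v_i$ has at most $2m/i+6$ earlier neighbors. Fix an integer $j_0\ge1$, and let $m$ be large enough that $j_1=\lfloor\frac1{50}\log m\rfloor$ exceeds $j_0$.

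Let $S=\{v_i:i\le2^{j_0}\sqrt m\}$. By the definition of $\gamma$ we have $h(x)\le\gamma\sqrt{x/2}$ on $[0,1]$, and so
\[
\eta(G[S])\le\tfrac\gamma2\sqrt{e(S)}\le\big(\tfrac\gamma2+o(1)\big)\sqrt m.
\]
Since $|S|=\Theta(\sqrt m)$, Theorem~\ref{thm:entropy} gives $\lbox(G[S])\le(\gamma+o(1))\sqrt m/\log m$.

It remains to separate each vertex outside $S$ from its earlier non-neighbors. In the tasks below, $A=V(G)$ and $A_v$ is the set of vertices before $v$. For $j_0\le j<j_1$, apply Lemma~\ref{lem:parse} with
\[
B=B_j=\{v_i:2^j\sqrt m<i\le2^{j+1}\sqrt m\},\qquad p=\rho=4^{-j},\qquad L=\tfrac14\log m.
\]
A vertex $v\in B_j$ has at most $3\cdot2^{-j}\sqrt m$ earlier neighbors, and $\log\frac1{1-p}\le2p$. Hence
\[
I_p(v,A_v)\le 3\cdot2^{-j}\sqrt m\cdot2j+2^{j+1}\sqrt m\cdot2\cdot4^{-j}\le10j_02^{-j_0}\sqrt m.
\]
We also have $L-\log(1/\rho)\ge\frac15\log m$ and $(L/\rho)^22^L\le m^{0.33}\log^2m$. The sets $B_j$ are disjoint, so these tasks give each vertex a total load of at most
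\[
50j_02^{-j_0}\frac{\sqrt m}{\log m}+O(m^{0.33}\log^3m).
\]

Finally, the vertices $v_i$ with $i>2^{j_1}\sqrt m$ have $O(m^{0.48})$ earlier neighbors. Corollary~\ref{cor:sparse} handles them with load $O(m^{0.48}\log m)$. By Observation~\ref{obs:chains},
\[\lbox(G)\le\big(\gamma+50j_02^{-j_0}+o(1)\big)\frac{\sqrt m}{\log m},\]
and $j_0$ can be arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Let $U$ be the set of isolated vertices of $G$, and let $f$ enumerate $V(G)$ starting with $U$. The chain $(U,V(G),f)$ is valid and separates every pair that meets $U$. So $\lbox(G)\le1+\lbox(G-U)$. The graph $G-U$ has at most $2m$ vertices, and Lemma~\ref{lem:main} applies to it.
\end{proof}

For surfaces we reduce the number of vertices in the same way as Scott and Wood~\cite{SW}, starting from a theorem of Esperet.

\begin{theorem}[\cite{Esp17}]\label{thm:cut}
Every graph $G$ of Euler genus at most $g$ has a set $X$ of at most $60g$ vertices with $\boxi(G-X)\le5$.
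\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Let $X$ be given by Theorem~\ref{thm:cut}. Let $Z$ be the set of vertices outside $X$ with at least three neighbors in $X$, and let $Y=V(G)\setminus(X\cup Z)$. Euler's formula for the bipartite graph between $X$ and $Z$ gives $3|Z|\le2(|X|+|Z|)+2g$, so $|X\cup Z|\le182g$. Euler's formula also gives $e(S)\le3g+3|S|$ for every set $S$. Lemma~\ref{lem:main} with $m=3g$ now shows that
\[\lbox(G[X\cup Z])\le(\gamma+o(1))\sqrt{3g}/\log g.\]
Each vertex of $Y$ has at most two neighbors in $X$. By Corollary~\ref{cor:sparse}, the non-edges between $X$ and $Y$ can be separated with load $O(\log g)$. Every other non-edge lies inside $X\cup Z$ or inside $V(G)\setminus X$, so Observation~\ref{obs:chains} completes the proof.
\end{proof}

\section{Local boxicity of graphs with an excluded minor}\label{sec:minor}

We rely on three known results. Part (a) below is due to Kostochka~\cite{Kos} and Thomason~\cite{Tho}, and part (b) to Norin and Postle~\cite{NP}. Part (c) is a weak form of the theorem of Delcourt and Postle~\cite{DP} on small highly connected subgraphs.

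\begin{theorem}\label{thm:density}
There is a constant $c\ge1$ such that the following holds for every $t\ge3$ and every graph $H$ with $n\ge1$ vertices and no $K_t$ minor.
\begin{itemize}
\item[(a)] $H$ has at most $ct\sqrt{\log t}\cdot n$ edges.
\item[(b)] If $H$ is bipartite with parts $A$ and $B$, then it has at most $ct\sqrt{\log t}\sqrt{|A||B|}+(t-2)n$ edges.
\item[(c)] If $H$ has at least $ctn$ edges, then it has a nonempty subgraph with minimum degree at least $t$ and at most $ct\log^4t$ vertices.
\end{itemize}
\end{theorem}

In this section $G$ is a graph with no $K_t$ minor, and $d=ct\sqrt{\log t}$. We may assume that $t$ is large. Given an ordering of $V(G)$, we write $N^+(v)$ for the set of later neighbors of $v$.

It may be unavoidable that some sets $N^+(v)$ have size of order $d$, so we cannot afford a chain for each later neighbor. Instead, we arrange the vertices in small groups so that $N^+(v)$ meets only $O(t)$ groups. The first step shows that all but $O(t)$ later neighbors of a vertex lie in a few small dense subgraphs. The counting of light and heavy vertices is in the spirit of~\cite{EKKOS}.

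\begin{lemma}\label{lem:order}
There are an ordering of $V(G)$ and a family $(A_i,B_i)_{i\in I}$ of pairs of vertex sets, each set of size at most $ct\log^4t$, such that for every vertex $v$:
\begin{itemize}
\item[(i)] $|N^+(v)|\le4d$;
\item[(ii)] $v$ lies in $B_i$ for at most $r=4d/t$ indices $i$, and in $A_i$ for at most $\mu=(2d\log t)/t$ indices $i$;
\item[(iii)] all but at most $12ct$ vertices of $N^+(v)$ lie in $\bigcup_{i:\,v\in B_i}A_i$.
\end{itemize}
\end{lemma}

\begin{proof}
View each edge as two opposite arcs, initially unmarked. We delete vertices and mark arcs until no vertex remains, and we order the vertices by time of deletion.

Let $H$ be the current graph, with $n$ vertices. Call a vertex \emph{light} if its degree in $H$ is at most $4d$, and \emph{heavy} if it is more than $2d\log t$. By Theorem~\ref{thm:density}(a), at least $n/2$ vertices are light and at most $n/\log t$ are heavy. If some light vertex is the tail of at most $12ct$ unmarked arcs of $H$, we delete it.

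Otherwise at least $6ctn$ unmarked arcs have a light tail. By Theorem~\ref{thm:density}(b), at most $2ctn$ edges join a light vertex to a heavy one. So at least $4ctn$ unmarked arcs have a light tail and a head that is not heavy. A random choice shows that for some partition $(A,B)$ of $V(H)$, at least $ctn$ of these arcs go from $B$ to $A$. Apply Theorem~\ref{thm:density}(c) to the bipartite graph that they form. We obtain a subgraph with minimum degree at least $t$, whose parts $A_i\subseteq A$ and $B_i\subseteq B$ have size at most $ct\log^4t$. We add $(A_i,B_i)$ to the family and mark the arcs of this subgraph, directed from $B_i$ to $A_i$.

The process terminates, and (i) and (iii) follow from the deletion rule. When $v$ first enters a set $B_i$ it is light, so it is the tail of at most $4d$ remaining arcs. Each time it enters such a set, at least $t$ of these arcs become marked. Similarly, when $v$ first enters a set $A_i$ it is the head of at most $2d\log t$ remaining arcs, and each such set marks at least $t$ of them. This proves (ii).
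\end{proof}

From now on we fix this ordering and this family. Note that $r=O(\sqrt{\log t})$ and $\mu=O(\log^{3/2}t)$. Since the sets $A_i$ may overlap, we use several groupings.

\begin{lemma}\label{lem:groups}
There are $t^{o(1)}$ partitions of $V(G)$ into groups of size at most $s=\lceil\log^5t\rceil$ such that, for every vertex $v$, the set $N^+(v)$ meets only $O(t)$ groups in at least one of the partitions.
\end{lemma}

\begin{proof}
Let $I_v=\{i:v\in B_i\}$ and $R_v=N^+(v)\cap\bigcup_{i\in I_v}A_i$. Say that a set $J\subseteq I$ \emph{suits} $v$ if $I_v\subseteq J$ and at most $t$ vertices of $R_v$ lie in $\bigcup_{i\in J\setminus I_v}A_i$.

Let $J$ contain each index independently with probability $\rho=(\log t)^{-3}$. The first condition holds with probability at least $\rho^r$. The second is independent of the first. It holds with probability at least $1/2$ by Markov's inequality, because the expected number of such vertices is at most $4d\mu\rho=8c^2t/\log t\le t/2$. Now take
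\[
M=\lceil\rho^{-r}\log^2t\rceil=2^{O(\sqrt{\log t}\,\log\log t)}=t^{o(1)}
\]
independent copies of $J$. The event that none of them suits $v$ has probability at most $\exp(-\frac12\log^2t)$.

This event depends only on the choices made for the indices $i$ with $i\in I_v$ or $A_i\cap R_v\ne\varnothing$. There are at most $r+4d\mu\le t^2$ such indices. Conversely, if $A_i$ meets $R_v$, then $v\in B_j$ for some $j$ such that $A_j$ meets $A_i$. So each index is relevant to at most $ct\log^4t+\mu(ct\log^4t)^2\le t^3$ vertices. By Lemma~\ref{lem:LLL} with $D=t^5$, we can choose the $M$ sets so that every vertex is suited by one of them.

Each of these sets $J$ gives a partition as follows. Assign each vertex $u\in\bigcup_{i\in J}A_i$ to one index $i\in J$ with $u\in A_i$. Split the vertices assigned to $i$ into at most $\lceil|A_i|/s\rceil$ groups of size at most $s$, and make every unassigned vertex a group of its own. If $J$ suits $v$, then all but at most $(12c+1)t$ vertices of $N^+(v)$ are assigned to indices in $I_v$. These indices account for at most $r(1+ct/\log t)=O(t)$ groups.
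\end{proof}

Say that two distinct vertices \emph{conflict} if, for some vertex $v$, one of them lies in $N^+(v)$ and the other lies in $N(v)\cup\{v\}$. The conflicts form a transitive fraternal augmentation in the sense of Ne\v set\v ril and Ossona de Mendez~\cite{NO}, and the following count is standard.

\begin{observation}\label{obs:conflict}
Every set $S\subseteq V(G)$ contains at most $t^4|S|$ conflicting pairs.
\end{observation}

\begin{proof}
Let $k=4d$. For each conflicting pair $x,y$ in $S$, fix a witness $v$, say with $x\in N^+(v)$. At most $(k+k^2)|S|$ pairs have $y=v$ or $v\in N^+(y)$. For the other pairs we have $x,y\in N^+(v)$, and each vertex witnesses at most $k^2$ of them. For each of their witnesses outside $S$, choose one such pair that it witnesses, and contract the witness into one vertex of the pair. The chosen pairs are distinct edges of a minor of $G$ on the vertex set $S$. So there are at most $d|S|$ witnesses outside $S$, and the total number of pairs is at most $k^2(d+3)|S|\le t^4|S|$.
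\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
The lower bound is in Corollary~\ref{cor:lower}. For the upper bound, assign each vertex $v$ to a partition from Lemma~\ref{lem:groups} in which $N^+(v)$ meets $O(t)$ groups. Fix one partition, and let $U$ be the set of vertices assigned to it. We will separate each $v\in U$ from all its later non-neighbors, with load $O(t)$ on $U$ and $O(\sqrt t)$ elsewhere. Doing this for all the partitions separates every non-edge, with total load $O(t)+t^{1/2+o(1)}=O(t)$. The theorem then follows from Observation~\ref{obs:chains}.

Join two groups if some vertex of one conflicts with some vertex of the other. By Observation~\ref{obs:conflict}, any $j$ groups span at most $t^4sj$ edges. So the groups can be properly colored with $2t^4s+1\le t^5$ colors. Give each vertex the color of its group. The definition of conflicts yields the following property.
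\begin{itemize}
\item[$(*)$] If a group $Q$ meets $N^+(v)$, then no other group of the same color meets $N(v)\cup\{v\}$.
\end{itemize}

Below, each $v\in U$ will \emph{select} some vertex sets that are disjoint from $N^+(v)$. For each selected set $Z$ we take the chain $(U_Z,Z,\pi)$, where $U_Z$ is the set of vertices that select $Z$ and $\pi$ is the position in the ordering. This chain is valid, and it separates each vertex of $U_Z$ from all later vertices of $Z$. There are three kinds of later non-neighbors $u$ of a vertex $v\in U$.

\smallskip
\emph{Case 1: the color of $u$ does not occur in $N^+(v)$.} Apply Observation~\ref{obs:tree} to the set $[t^5]$ of colors, with $b=\lceil t^{1/4}\rceil$ and $\ell=20$. The colors missing from $N^+(v)$ form $O(t)$ intervals, so they form a union of $O(t)$ members of the family. For each of these members, $v$ selects the set of all vertices whose color belongs to it. Every vertex lies in at most $20b^2=O(\sqrt t)$ sets of this form.

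\smallskip
\emph{Case 2: the color of $u$ occurs in $N^+(v)$, but the group of $u$ does not meet $N^+(v)$.} Here we use two opposite orders on each color class, as in~\cite{FK,EW}. Number the groups. For a color $\alpha$, let $Y_\alpha$ be the set of vertices of color $\alpha$, and let $U_\alpha$ be the set of $x\in U$ for which $N^+(x)$ meets $Y_\alpha$. For $y\in Y_\alpha$, let $f(y)$ be the number of the group of $y$. For $x\in U_\alpha$, let $f(x)$ be the number of the group of color $\alpha$ that meets $N^+(x)$. By $(*)$, this group is unique, the two definitions agree on $U_\alpha\cap Y_\alpha$, and the chains $(U_\alpha,Y_\alpha,f)$ and $(U_\alpha,Y_\alpha,-f)$ are valid. When $\alpha$ is the color of $u$, one of them separates $u$ from $v$. Over all colors, these chains have load $O(t)$ on $U$ and at most 2 elsewhere.

\smallskip
\emph{Case 3: the group of $u$ meets $N^+(v)$.} Let $q=\lceil\sqrt{\log t}\rceil$. Cut each group $Q$ that meets $N^+(v)$, ordered by $\pi$, into $\lceil|Q\cap N^+(v)|/q\rceil$ intervals, each containing at most $q$ vertices of $N^+(v)$. For each such interval $J$, the vertex $v$ selects $J\setminus N^+(v)$. In all, $v$ selects at most $O(t)+4d/q=O(t)$ sets. A selected set is an interval of a group with at most $q$ elements removed. So every vertex lies in at most $s^2(s+1)^q=t^{o(1)}$ such sets.

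\smallskip
The three cases together give the required loads.
\end{proof}

\section{Proof of Theorem \ref{thm:col}}\label{sec:col}

We use the theorem of Chalermsook and Walczak, with the constant recorded in~\cite{EL}.

\begin{theorem}[\cite{CW}]\label{thm:CW}
If $\boxi(G)\le2$ and $\omega(G)\le r$, then $\chi(G)\le320r\log(2r)$.
\end{theorem}

As in~\cite{EL}, we first treat the case in which one dimension is common to all boxes, by reducing it to the coloring of an interval graph. To avoid losing a factor $r$, we make the number of colors used above each point of that dimension nearly proportional to the clique number at the point.

\begin{lemma}\label{lem:star}
Suppose that $G$ has a representation in which every box is local in dimension $0$ and in exactly one other dimension. For $j\ne0$, let $S_j$ be the set of vertices that are local in dimension $j$. If $\omega(G)\le r$ and $\omega(G[S_j])\le w$ for all $j$, then $\chi(G)\le2560\,r\log(8w)$.
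\end{lemma}

\begin{proof}
Let $I_v$ be the interval of $v$ in dimension 0. For $x\in\mathbb R$, let $\omega_j(x)$ be the size of a largest clique in $\{v\in S_j:x\in I_v\}$. Two vertices from different sets $S_j$ are adjacent whenever their intervals meet, so $\sum_j\omega_j(x)\le r$.

Say that $v\in S_j$ has \emph{level} $k\ge0$ if $2^k\le\min_{x\in I_v}\omega_j(x)<2^{k+1}$, and let $x_v\in I_v$ attain this minimum. Consider a clique $C\subseteq S_j$ of vertices of level $k$, and let $x$ be a point common to their intervals. Among the vertices $v\in C$ with $x_v\le x$, all the intervals contain the largest of the points $x_v$. So there are fewer than $2^{k+1}$ such vertices. The same holds for those with $x_v>x$, and hence $|C|<2^{k+2}$. Since $G[S_j]$ has boxicity at most 2 and $2^k\le w$, Theorem~\ref{thm:CW} splits the vertices of level $k$ in $S_j$ into at most $1280\cdot2^k\log(8w)$ independent sets.

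Split each of these independent sets into the connected components of the interval graph given by the intervals $I_v$, and call the resulting sets \emph{pieces}. The \emph{span} of a piece is the union of its intervals, which is again an interval. A point $x$ lies in the span of at most one piece from each independent set. It lies in no span coming from level $k$ of $S_j$ unless $2^k\le\omega_j(x)$. The number of spans containing $x$ is therefore at most
\[
\sum_j\ \sum_{k:\,2^k\le\omega_j(x)}1280\cdot2^k\log(8w)\le2560\,r\log(8w).
\]
Interval graphs are perfect, so this many colors suffice to color the pieces in such a way that pieces with intersecting spans get different colors. Adjacent vertices of $G$ lie in distinct pieces with intersecting spans, so we obtain a proper coloring of $G$.
\end{proof}

A \emph{$q$-lift} of a graph is obtained by replacing each vertex $i$ with the \emph{fiber} $\{i\}\times[q]$, and each edge with a perfect matching between the two fibers. The following fact is folklore.

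\begin{observation}\label{obs:lift}
Every graph has lifts of arbitrarily large girth.
\end{observation}

\begin{proof}
Given $H$, take fibers indexed by $\mathbb F_2^{E(H)}$, and for each edge $uv$ join $(u,x)$ to $(v,x+\mathbf 1_{uv})$. A cycle of this lift projects to a closed non-backtracking walk that uses every edge an even number of times. The edges of this walk contain a cycle of $H$, so the girth at least doubles. A lift of a lift is a lift, so we can iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
Let $\lbox(G)\le2$ and $\omega(G)\le r$. By giving vertices private dimensions, we may assume that each box is local in exactly two dimensions. Let $S_{ij}$ be the set of vertices that are local in dimensions $i$ and $j$. For $k\ge0$, let $F_k$ be the graph on the dimensions in which $ij$ is an edge when $2^k\le\omega(G[S_{ij}])<2^{k+1}$.

If $\{i,j\}$ and $\{i',j'\}$ are disjoint, then $S_{ij}$ is complete to $S_{i'j'}$. So a matching of $F_k$ has at most $r/2^k$ edges, and the edges of $F_k$ can be partitioned into at most $2r/2^k$ stars. For each star, Lemma~\ref{lem:star} applies to the union of its sets $S_{ij}$, with $w=2^{k+1}$. Therefore
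\[
\chi(G)\le\sum_{k\ge0}\frac{2r}{2^k}\cdot2560\,r(k+4)=51200\,r^2.
\]

For the lower bound, let $a=\lceil r/2\rceil$. By Observation~\ref{obs:lift}, for some $q$ there is a $q$-lift $H$ of $K_{a,a}$ with girth greater than $2a$. Take one dimension for each vertex of $K_{a,a}$. To the edge of $H$ with ends $(i,x)$ and $(j,y)$, associate the box that is $\{x\}$ in dimension $i$, $\{y\}$ in dimension $j$, and $\mathbb R$ in all others. Let $G$ be the graph represented by these $a^2q$ boxes. Then $\lbox(G)\le2$, and two edges of $H$ are non-adjacent in $G$ exactly when they meet some fiber in two different vertices.

The edges forming a clique of $G$ use at most one vertex in each fiber, and so at most $2a$ vertices of $H$. By the girth condition they form a forest. Hence $\omega(G)\le2a-1\le r$.

The edges forming an independent set of $G$ project to pairwise intersecting edges of $K_{a,a}$, so they all meet one fiber. Two edges of $H$ with a common end have their other ends in different fibers, and are thus adjacent in $G$. It follows that an independent set has at most $q$ elements, and $\chi(G)\ge a^2\ge r^2/4$.
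\end{proof}

\section{Conclusion and open problems}

For a given number of edges or a given genus, random graphs of density about $0.24$ have asymptotically the largest local boxicity. We have not shown that random graphs are also extremal when a complete minor is excluded: the two bounds in Theorem~\ref{thm:minor} differ by a factor of order $\sqrt{\log t}$.

\begin{question}
Does every graph with no $K_t$ minor have local boxicity $O(t/\sqrt{\log t})$?
\end{question}

The obstacle in our proof is the set of $O(t)$ exceptional neighbors in Lemma~\ref{lem:order}(iii), which we treat one at a time.

Theorem~\ref{thm:entropy} gives the local boxicity of $\mathcal G(n,p)$ for fixed $p$. For $p=n^{-\beta}$ with $0<\beta<1$, its order of magnitude is $np$~\cite{EL}, but neither Lemma~\ref{lem:lower} nor our upper bound identifies the constant.

\begin{question}
For fixed $\beta\in(0,1)$ and $G\in\mathcal G(n,n^{-\beta})$, does $\lbox(G)/n^{1-\beta}$ converge in probability, and to what limit?
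\end{question}

\begin{thebibliography}{99}

\bibitem{ABC} A.~Adiga, D.~Bhowmick and L.~S.~Chandran, Boxicity and poset dimension, \emph{SIAM J. Discrete Math.} 25 (2011).

\bibitem{AG} D.~Archdeacon and D.~A.~Grable, The genus of a random graph, \emph{Discrete Math.} 142 (1995).

\bibitem{BSU} T.~Bl\"asius, P.~Stumpf and T.~Ueckerdt, Local and union boxicity, \emph{Discrete Math.} 341 (2018).

\bibitem{BCE} B.~Bollob\'as, P.~A.~Catlin and P.~Erd\H os, Hadwiger's conjecture is true for almost every graph, \emph{European J. Combin.} 1 (1980).

\bibitem{CW} P.~Chalermsook and B.~Walczak, Coloring and maximum weight independent set of rectangles, \emph{Proc. SODA} (2021).

\bibitem{DP} M.~Delcourt and L.~Postle, Reducing linear Hadwiger's conjecture to coloring small graphs, \emph{J. Amer. Math. Soc.} 38 (2025).

\bibitem{EKKOS} K.~Edwards, D.~Y.~Kang, J.~Kim, S.~Oum and P.~Seymour, A relative of Hadwiger's conjecture, \emph{SIAM J. Discrete Math.} 29 (2015).

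\bibitem{EKT} P.~Erd\H os, H.~A.~Kierstead and W.~T.~Trotter, The dimension of random ordered sets, \emph{Random Structures Algorithms} 2 (1991).

\bibitem{ErLo} P.~Erd\H os and L.~Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975.

\bibitem{Esp16} L.~Esperet, Boxicity and topological invariants, \emph{European J. Combin.} 51 (2016).

\bibitem{Esp17} L.~Esperet, Box representations of embedded graphs, \emph{Discrete Comput. Geom.} 57 (2017).

\bibitem{EL} L.~Esperet and L.~Lichev, Local boxicity, arXiv:2012.04569.

\bibitem{EW} L.~Esperet and V.~Wiechert, Boxicity, poset dimension, and excluded minors, \emph{Electron. J. Combin.} 25 (2018).

\bibitem{FK} Z.~F\"uredi and J.~Kahn, On the dimensions of ordered sets of bounded degree, \emph{Order} 3 (1986).

\bibitem{GMNS} C.~Groenland, R.~Montgomery, R.~Nenadov and L.~Sauermann, Poset dimension and maximum comparability degree, arXiv:2609.17344.

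\bibitem{Kim} J.~Kim, R.~R.~Martin, T.~Masa\v r\'ik, W.~Shull, H.~C.~Smith, A.~Uzzell and Z.~Wang, On difference graphs and the local dimension of posets, \emph{European J. Combin.} 86 (2020).

\bibitem{Kos} A.~V.~Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, \emph{Combinatorica} 4 (1984).

\bibitem{KPSS} A.~Krapivin, B.~Przybocki, N.~Sanhueza-Matamala and B.~Subercaseaux, Optimal and efficient partite decompositions of hypergraphs, arXiv:2511.11855.

\bibitem{LST} J.~K.~Lenstra, D.~B.~Shmoys and \'E.~Tardos, Approximation algorithms for scheduling unrelated parallel machines, \emph{Math. Programming} 46 (1990).

\bibitem{MM} A.~Majumder and R.~Mathew, Local boxicity and maximum degree, \emph{Discrete Math.} 345 (2022).

\bibitem{Nec} E.~I.~Nechiporuk, On the topological principles of self-correction (in Russian), \emph{Problemy Kibernet.} 21 (1969).

\bibitem{NO} J.~Ne\v set\v ril and P.~Ossona de Mendez, Grad and classes with bounded expansion I. Decompositions, \emph{European J. Combin.} 29 (2008).

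\bibitem{NP} S.~Norin and L.~Postle, Connectivity and choosability of graphs with no $K_t$ minor, \emph{J. Combin. Theory Ser. B} 158 (2023).

\bibitem{Rob} F.~S.~Roberts, On the boxicity and cubicity of a graph, in \emph{Recent Progress in Combinatorics}, Academic Press, 1969.

\bibitem{SW} A.~Scott and D.~R.~Wood, Better bounds for poset dimension and boxicity, \emph{Trans. Amer. Math. Soc.} 373 (2020).

\bibitem{Sze} E.~Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, 1978.

\bibitem{Tho} A.~Thomason, An extremal function for contractions of graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984).

\end{thebibliography}

\end{document}
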